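\documentclass[oribibl]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts}
\usepackage{times}
\newcommand{\Exp}{\mathbb{E}}
\begin{document}

\title{Bounding Query Trees by Counting Disjoint Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Mansour, Rubinstein, Vardi and Xie convert online algorithms to local
computation algorithms by showing that, under a random arrival order, the
\emph{query tree} of a vertex has size $O(\log n)$ with high probability.
We give a short, elementary proof of this theorem. Any $k$ vertices of the
query tree can be reached along $k$ decreasing paths whose new vertices are
disjoint. Counting such systems of paths bounds the $k$th moment of the size
of the tree, and Markov's inequality finishes the proof.

The same count handles bounded degrees, binomial degrees and the bipartite
graphs of balls and bins problems. From it we recover the local computation
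algorithms for maximal matching and load balancing.
\end{abstract}

\section{Introduction}

\subsection{Background}

A local computation algorithm (LCA)~\cite{RTVX11} answers questions about
one solution of a large problem while reading very little of the input.
Online algorithms are a natural source of LCAs. Suppose that the decision
made at a vertex depends only on the decisions at those neighbors that
arrived earlier. To recover it, we may visit these neighbors, then their
earlier neighbors, and so on. The visited vertices form the \emph{query
tree}, whose size governs the cost of the simulation.

For a random arrival order and degrees at most $d$, Alon et
al.~\cite{ARVX12} bounded this size by $O(\log^{d+1}n)$ w.h.p. The central
result of Mansour et al.~\cite[Lemma~1]{MRVX12} reduces the bound to
$O(\log n)$, both for bounded and for binomially distributed degrees.

\subsection{Our results}

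\subsubsection{Bounds on query trees}
We reprove the result of~\cite{MRVX12}, in both cases, from the inequality
\[
 \Exp\,|T|^k\le e\,k!\,e^{edk}\qquad(k\ge1),
\]
where $T$ is the query tree. Its proof is one union bound followed by the
power series of the exponential function. The argument runs in the graph
itself, so no comparison with an infinite tree is needed.

\subsubsection{Maximal matching and load balancing}
We obtain the bipartite bound~\cite[Lemma~2]{MRVX12} from the same
inequality, and derive the LCAs for maximal matching and for ``power of $d$
choices'' load balancing. The LCAs of~\cite{MRVX12} for hypergraph
$2$-coloring and $k$-CNF use the query tree bound as a black box, alongside
Local Lemma arguments that we do not revisit.

\subsection{Related work}

The proof in~\cite{MRVX12} cuts the range of the ranks into levels, bounds
the subtrees within a level using Otter's theorem on branching processes,
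and then controls the growth from one level to the next. Its bipartite case
also needs negative dependence and a stochastic dominance argument.

Reingold and Vardi~\cite{RV16} gave a simpler proof for a class of graphs
that includes all of these cases. Vardi~\cite{Var17} distilled from it the
simplest earlier proof that we know, which treats bounded degrees. That
proof quantizes the ranks into $4(d+1)$ levels, proves a Chernoff bound
that holds at all sufficiently late stages of an adaptive exposure process,
deduces that a level is unlikely to double a large tree, and concludes by
induction on the levels. Our proof needs none of these four steps, and
random graphs cost only a few more lines. Quantization does have a benefit
that we do not reproduce: it allows a random seed of $O(\log n)$
bits~\cite{RV16}.

Two earlier ideas underlie our argument. The first is to bound the
\emph{expected} size of a query tree by counting decreasing paths. This is
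due to Nguyen and Onak~\cite{NO08} (see also~\cite[Section~3]{Var17}), and
is essentially our case $k=1$. The second is to bound the $k$th moment of a
cluster by summing over trees of disjoint paths, and to deduce an
exponential tail. Aizenman and Newman~\cite{AN84} did this for percolation
with their tree-graph inequalities. Our contribution is to combine the two;
we are not aware of an earlier use of this combination for query trees.

For the greedy independent set algorithm the recursion can be pruned, which
gives a different and smaller tree. See~\cite{YYI09,DMMR26} for bounds on
its expected size.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:tree} contains
the entire proof of the main theorem. Section~\ref{sec:matching} applies it
to maximal matching, and Section~\ref{sec:balls} treats bipartite graphs
and load balancing.

\section{Preliminaries}\label{sec:prelim}

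Graphs are finite or countable, and may be directed. An undirected edge can
be traversed in both directions, and a rooted tree is directed away from its
root. The \emph{degree} of a vertex is its out-degree, so in a rooted tree
it is the number of children. A \emph{path} has no repeated vertices. Its
\emph{length} is its number of edges, which may be $0$. We write $\log$ for
the binary logarithm and assume $n\ge2$.

A \emph{$(t(n),s(n),\delta(n))$-LCA} receives queries to locations of the
output. It spends time at most $t(n)$ on each query and uses space at most
$s(n)$. With probability at least $1-\delta(n)$, its answers to all queries
agree with a single valid solution. Time and space are measured on a RAM
with words of $\Theta(\log n)$ bits.

\section{Bounding the size of a random query tree}\label{sec:tree}

\subsection{The problem and the main theorem}

Give each vertex $u$ of a graph $G$ an independent uniform \emph{rank}
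$r(u)\in[0,1]$. If $G$ is random, the ranks are independent of $G$. On a
finite graph, sorting by rank gives a uniformly random arrival order. Fix a
root $v$. The \emph{query tree} $T$ is the set of vertices that can be
reached from $v$ by a path along which the ranks decrease. In particular
$v\in T$. Throughout, let
\[
 C(d)=6e^{ed+1}.
\]

\begin{theorem}[{\cite[Lemma~1]{MRVX12}}]\label{thm:main}
Let $G$ be one of the following:
\begin{enumerate}
\item[(a)] a graph with all degrees at most $d$, such as the infinite
$d$-ary tree;
\item[(b)] a random tree rooted at $v$ whose degrees are i.i.d.\
$B(n,d/n)$;
\item[(c)] the random graph $G(n,d/n)$.
\end{enumerate}
Then $\Pr[\,|T|>C(d)\log n\,]<1/n^3$.
\end{theorem}

The statement in~\cite{MRVX12} has failure probability $1/n^2$. Its
binomial case is analyzed there through the tree in (b), with edges present
independently as in (c), so we include both models.

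\subsection{Overview of the proof}

The quantity $|T|^k$ counts $k$-tuples of vertices of $T$. Each vertex in a
tuple is reached by a decreasing path. These paths may overlap, so the
events that they decrease are dependent. We therefore keep only the part of
each path after it last meets what has already been kept. The new parts are
disjoint, and their ranks are independent. The price is that we must record
where each part is attached, and this is absorbed by the inequality
$x^k\le k!\,e^x$.

\subsection{Bounding the moments}

\begin{proposition}\label{prop:bounded}
If all degrees of $G$ are at most $d$, then for every integer $k\ge1$,
\begin{equation}\label{eq:moment}
 \Exp\,|T|^k\le e\,k!\,e^{edk}.
\end{equation}
\end{proposition}

\begin{proof}
A \emph{witness} is a sequence of paths $P_1,\dots,P_k$ in which each $P_i$
starts in the vertex set $S_i=\{v\}\cup P_1\cup\dots\cup P_{i-1}$ and has
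no other vertex in $S_i$. Call the vertices of $P_i$ after the first its
\emph{new} vertices. A witness is \emph{decreasing} if, on each $P_i$, the
ranks of the new vertices decrease.

Every tuple $(x_1,\dots,x_k)\in T^k$ is the tuple of last vertices of a
decreasing witness. Indeed, for $i=1,\dots,k$ in turn, take a decreasing
path from $v$ to $x_i$, and let $P_i$ be its final segment starting from
its last vertex in $S_i$. (If $x_i\in S_i$, this segment has length $0$.)
Hence $|T|^k$ is at most the number of decreasing witnesses.

Fix the lengths $\ell_1,\dots,\ell_k\ge0$ of the paths, and let
$s=\ell_1+\dots+\ell_k$. There are at most $(s+1)^kd^s$ witnesses with
these lengths, since each path has at most $|S_i|\le s+1$ possible first
vertices and each new vertex can be chosen in at most $d$ ways. Different
paths have disjoint sets of new vertices, so a given witness is decreasing
with probability $\prod_i 1/\ell_i!$. Therefore
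\begin{equation}\label{eq:count}
 \Exp\,|T|^k\le\sum_{\ell_1,\dots,\ell_k\ge0}
 (s+1)^k\prod_{i=1}^k\frac{d^{\ell_i}}{\ell_i!}.
\end{equation}
Since $(s+1)^k\le k!\,e^{s+1}$, the right-hand side is at most
\[
 e\,k!\,\Bigl(\sum_{\ell\ge0}\frac{(ed)^\ell}{\ell!}\Bigr)^{k}
 =e\,k!\,e^{edk}.
\]
\qed
\end{proof}

\subsubsection{Binomial degrees}
For a random graph, we count the witnesses in a fixed graph that contains
it.

\begin{proposition}\label{prop:random}
Let $G$ be a random subgraph of a graph $H$ with degrees at most $D$.
Suppose that, for every $s$, each $s$-edge tree in $H$ rooted at $v$ is
contained in $G$ with probability at most $p^s$. If $Dp\le d$, then
\eqref{eq:moment} holds for $G$.
\end{proposition}

\begin{proof}
There are at most $(s+1)^kD^s$ witnesses in $H$ with given lengths. The
paths of a witness form a tree with $s$ edges rooted at $v$. So the witness
lies in $G$ and is decreasing with probability at most
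$p^s\prod_i1/\ell_i!$. This gives \eqref{eq:count}, and hence
\eqref{eq:moment}. \qed
\end{proof}

\subsection{From the moments to the tail}\label{sec:tail}

\begin{proof}[of Theorem~\ref{thm:main}]
In case (a), inequality \eqref{eq:moment} is
Proposition~\ref{prop:bounded}. In cases (b) and (c), it is
Proposition~\ref{prop:random} with $D=n$ and $p=d/n$. Here $H$ is the
infinite $n$-ary tree or the complete graph on $n$ vertices, respectively,
and each edge is kept independently with probability $p$. (In case (b), the
required tree is the component of $v$.)

By \eqref{eq:moment} and Markov's inequality applied to $|T|^k$,
\[
 \Pr\bigl[\,|T|\ge k\,e^{ed+1}\bigr]
 \le\frac{e\,k!}{k^k\,e^k}\le e^{1-k}.
\]
Take $k=\lceil3\ln n\rceil+2$. Then $k\le6\log n$ and $e^{1-k}<1/n^3$. \qed
\end{proof}

\begin{remark}
For $d\ge1$ one may instead use $(s+1)^k\le k!\,d^ke^{(s+1)/d}$ in
\eqref{eq:count}. As $de^{1/d}\le d+2$, this gives
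$\Exp\,|T|^k\le e\,k!\,(de^{d+2})^k$, so $C(d)$ can be replaced by
$6de^{d+3}$. For comparison, the constant in~\cite{Var17} is of order
$d\,16^d$, and on the infinite $d$-ary tree the mean of $|T|$ is already
$\sum_{\ell\ge0}d^\ell/(\ell+1)!=(e^d-1)/d$.
\end{remark}

\section{Maximal matching}\label{sec:matching}

The online greedy algorithm accepts an edge when no adjacent edge has been
accepted before it. Its output is a maximal matching for every arrival
order. As in~\cite{ARVX12,MRVX12,RV16}, we simulate it using ranks of
limited independence. The bounds below imply the $O(\log^3n)$ bounds
of~\cite{MRVX12}; sharper ones appear in~\cite{RV16}.

\begin{theorem}
For constant $d$, maximal matching on $n$-vertex graphs with degrees at
most $d$ has an $(O(\log^2n),O(\log^2n),1/n)$-LCA.
\end{theorem}

\begin{proof}
We work in the line graph, whose degrees are at most $2d$. Put
$t=C(2d)\log n$ and $q=\lceil(2d+1)t\rceil$. Fix a prime
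$Q\in[n^7,2n^7]$, and label the edges by distinct elements of
$\mathbb Z_Q$. The seed is a uniformly random polynomial of degree less
than $q$ over $\mathbb Z_Q$. The rank of an edge is the value of this
polynomial at its label, with ties broken by label. These values are
uniform and $q$-wise independent.

Given an edge, explore its query tree, and abort as soon as more than $t$
members have been found. If there is no abort, run the greedy algorithm on
the tree in increasing order of rank. The tree contains all earlier
neighbors of each of its members, so the answer agrees with the greedy run
on the whole graph.

The exploration reads at most $q$ values. Thus an abort is a disjoint union
of events that each prescribe at most $q$ values, and it has the same
probability as under fully independent values. Under full independence,
some two values coincide with probability at most $n^4/Q\le n^{-3}$, and
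conditioned on no coincidence the order is uniform. By
Theorem~\ref{thm:main}, a given query aborts with probability at most
$2n^{-3}$. There are at most $n^2/2$ edges, so with probability at least
$1-1/n$ no query aborts.

A query evaluates the polynomial $O(\log n)$ times, at cost $O(\log n)$
each, and maintains $O(\log n)$ edges in a sorted list. This gives the
stated time and space. \qed
\end{proof}

\section{The bipartite case and local load balancing}\label{sec:balls}

Each of $n$ balls independently chooses a set of at most $d$ bins. We
assume that any given ball chooses any given bin with probability at most
$\lambda/n$. The setting of~\cite{MRVX12}, with $d$ uniform choices among
$m=n/c$ bins for a constant $c$, has $\lambda=cd$. The balls receive
independent uniform ranks.

\subsection{The bipartite case}

Let $G$ be the graph on the balls in which two balls are adjacent if they
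chose a common bin, and let $T$ be the query tree of a ball $v$ in $G$. The
bipartite query tree of~\cite{MRVX12} contains only balls of $T$, each at
most once, and has $d$ bin nodes below each ball. It therefore has at most
$(d+1)|T|$ nodes, and the following lemma implies~\cite[Lemma~2]{MRVX12}.
An algorithm also has to inspect the balls next to $T$, so we bound the
larger set $T^+$ consisting of $T$ and all its neighbors.

\begin{lemma}\label{lem:balls}
$\Pr[\,|T^+|>C(2d\lambda)\log n\,]<1/n^3$.
\end{lemma}

\begin{proof}
Fix an $s$-edge tree on the balls rooted at $v$, and reveal the choices of
its balls with parents before children. Given everything revealed so far, a
ball chooses one of its parent's bins with probability at most
$p=d\lambda/n$. So the tree lies in $G$ with probability at most $p^s$.
Proposition~\ref{prop:random}, with $H$ complete and $D=n$, gives
\eqref{eq:moment} for $T$ with $d\lambda$ in place of $d$.

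Every vertex of $T^+$ ends a path from $v$ that decreases except possibly
at its last step. We may therefore repeat the count for $T^+$, placing no
condition on the rank of the last vertex of each $P_i$. For $\ell_i\ge1$,
this replaces the factor $1/\ell_i!$ by
$1/(\ell_i-1)!\le2^{\ell_i}/\ell_i!$. Hence \eqref{eq:count} and
\eqref{eq:moment} hold for $T^+$ with $2d\lambda$ in place of $d$. The
Markov step of Section~\ref{sec:tail} completes the proof. \qed
\end{proof}

\subsection{Local load balancing}

Consider an online rule that places each ball in one of its chosen bins. It
takes constant time per ball, and consults only the ball and the current
states of its chosen bins. Placing a ball changes only the state of the bin
that receives it. The least-loaded rule of~\cite{ABKU99} is an example. As
in~\cite{MRVX12}, the input consists of the adjacency lists of the balls
and bins together with the random arrival order, which we take to be given
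as one word per ball.

\begin{theorem}
For constant $d$ and $\lambda$, every such rule has an
$(O(\log n),O(\log n),1/n)$-LCA whose answers agree with the online
allocation.
\end{theorem}

\begin{proof}
Given a ball $v$, start with a priority queue containing $v$. Repeatedly
remove the ball $u$ of largest rank. Scan each bin of $u$ that has not yet
been scanned, and insert all previously undiscovered balls in its list that
have rank below $r(u)$. Balls are removed in decreasing order of rank, so a
second scan of a bin would find nothing new. The procedure therefore finds
exactly $T$.

Now run the rule on $T$ in increasing order of rank. If $u\in T$, every
earlier ball that shares a bin with $u$ is also in $T$. By induction on
rank, each ball of $T$ is placed as in the full online run.

Every scanned ball is in $T^+$ and appears in at most $d$ lists. Thus we
perform $O(|T^+|)$ operations on sets of $O(|T^+|)$ words. A set of $z$
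words of $w$ bits can be stored in $O(z)$ words, with insertion, deletion
and predecessor search in time $O(1+\log z/\log w)$~\cite{PT14}. This is
constant for $z=O(\log n)$. Abort after a sufficiently large constant times
$\log n$ steps. By Lemma~\ref{lem:balls} and a union bound over the balls,
the probability that any query aborts is less than $1/n^2$. \qed
\end{proof}

\end{document}
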